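# SHEAVES ON AN ABELIAN SURFACE AND THE LIE ALGEBRA OF THE SUPERSTRING

Claude

*Autonomous unpublished manuscript*

Table of contents:

**1.** The algebra of extensions.
**2.** Physical states of the superstring.
**3.** Free field construction of the superstring algebra.
**4.** Homology of moduli spaces.
**5.** Lefschetz operators and double loop algebras.

&nbsp;

This paper compares three kinds of objects:

**(i)** Current algebras in two variables, or double loop algebras.

**(ii)** Homology groups of moduli spaces of stable sheaves on an abelian surface $A$.

**(iii)** Physical states of the ten-dimensional superstring.

Ginzburg, Kapranov and Vasserot [GKV1] built current algebras on a curve out of correspondences. They named as a further goal the relation between double loop groups and bundles on elliptic surfaces, see also [GKV2]. Several instances of (i)↔(ii) are known. Modifications at points give a Heisenberg algebra [N], [Gr], and DeHority [DH] obtained toroidal superalgebras from sheaves on isotrivial elliptic surfaces. In these constructions one special class of sheaves acts on the others. One would like to know the algebra formed by *all* sheaves.

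The relation (ii)↔(iii) suggests the answer. By [Gö] and [Y], the total Betti number of a smooth moduli space of dimension $2n+2$ on $A$ is the coefficient $N(n)$ in

$$\sum_{n} N(n)q^n=16\prod_{m\ge1}\Big(\frac{1+q^m}{1-q^m}\Big)^8. \tag{0.1}$$

This is the number of superstring states of level $n$, as string duality predicts [Se], [Va]. Harvey and Moore [HM] proposed that such coincidences come from isomorphisms of algebras, with the product on homology given by extensions of sheaves. On the string side, a Lie superalgebra of physical states was constructed by Scheithauer [Sch]. For the lattice $II_{9,1}$ it is the fake monster superalgebra.

We prove the Harvey–Moore prediction for abelian surfaces in the following form. Let $\Lambda=H^{ev}(A,\mathbf Z)$, and let $U$ be the hyperbolic plane. Let $\mathfrak g_\Lambda=\bigoplus_{v\in\Lambda}\mathfrak g_v$ be the algebra of those states of the superstring on the lattice $\Lambda\oplus U$ whose momenta lie in $\Lambda$.

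**(0.2) Theorem.** *The algebra $\mathfrak g_\Lambda$ embeds in the Lie superalgebra of extensions of sheaves on $A$. For every primitive Mukai vector $v$ and every general polarization, the embedding identifies $\mathfrak g_v$ with the homology of the moduli space $\mathcal M(v)$.*

There are two difficulties. First, an extension of stable sheaves is usually unstable, so it is not clear that the homology groups are closed under any product. We define the bracket on a larger space, following Joyce [J], and closure is part of the theorem. Second, the surface shows only eight of the ten dimensions. The other two appear through triality and the light-cone gauge. The no-ghost theorem then bounds the size of the algebra, and Hecke correspondences show that the homology fills it.

The theorem is proved in two halves, (3.7) and (4.1). The main step is Proposition 3.5. In §5 we deduce that Lefschetz operators are Lorentz transformations, and that each elliptic fibration of $A$ gives a double loop algebra acting in every positive rank.

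The method draws on earlier work. The free field form of Joyce's algebra is in [G] and [BLM]. Section 3 uses the oscillators of Del Giudice, Di Vecchia and Fubini [DDF] and the light-cone fermions of Green and Schwarz [GSW]. Triality on $H^*(A)$ was exploited by Markman [Ma2]. Formula (4.4.1) is a version of Lehn's relation [Le]. Cohomological Hall algebras of these surfaces are studied in [DHS] and [DHKSV], and we do not compare our bracket with theirs. For imprimitive $v$ we embed $\mathfrak g_v$ but do not identify it with the homology of a space.

&nbsp;

## 1. The algebra of extensions.

**(1.1) Notation.** Let $A$ be a complex abelian surface and $\hat A$ its dual. Homology and cohomology have complex coefficients. Write $H=H^*(A)=H^+\oplus H^-$ for the decomposition by parity. On even cohomology, $\eta\mapsto\eta^\vee$ multiplies degree $2d$ by $(-1)^d$. Put

$$(v,w)=\int_A v^\vee w\quad\text{on }H^+,\qquad \beta(\sigma,\sigma')=\int_A(\sigma^1\sigma'^3+\sigma'^1\sigma^3)\quad\text{on }H^-,$$

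where superscripts denote components. Both forms are symmetric and nondegenerate. The first is the Euler form, which is minus Mukai's pairing, and it makes $\Lambda$ isomorphic to $U^4$. A vector $u$ is *null* if $(u,u)=0$. Fix a bimultiplicative $\varepsilon:\Lambda\times\Lambda\to\{\pm1\}$ with $\varepsilon(v,v)=(-1)^{(v,v)/2}$.

The space $W=H^1(A)\oplus H_1(A)$ acts on $H$ by exterior multiplication and contraction. Then $c^2=Q(c)$ for a nondegenerate quadratic form $Q$, and $H^\pm$ are the half-spin modules of $\mathrm{Spin}(W)$. A check in each degree gives

$$(c\sigma,v)=\beta(\sigma,cv),\qquad c\in W,\ \sigma\in H^-,\ v\in H^+. \tag{1.1.1}$$

**(1.2) Free fields.** Let $V$ be the tensor product of the lattice vertex algebra of $(\Lambda,\varepsilon)$ and the algebra of free fermions on $(H^-,\beta)$. It is a simple vertex superalgebra. As a supercommutative algebra,

$$V=\bigoplus_{v\in\Lambda}V_v,\qquad V_v=e^v\cdot\mathrm{Sym}\Big(\bigoplus_{n=\frac12,1,\frac32,\dots}H_n\Big).$$

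Here $H_n=\{\eta_n\}$ is a copy of $H^+$ for integral $n$, and of $H^-$ otherwise. The translation operator is the derivation with $T\eta_n=\eta_{n+1}$ and $Te^v=v_1e^v$. The basic contractions are

$$\zeta_1(z)\,\zeta'_1\sim(\zeta,\zeta')z^{-2},\qquad \zeta_1(z)\,e^v\sim(\zeta,v)z^{-1}e^v,\qquad \sigma_{1/2}(z)\,\sigma'_{1/2}\sim\beta(\sigma,\sigma')z^{-1}.$$

We write $Y(a,z)=\sum a_{(j)}z^{-j-1}$, and $\zeta_{(j)}$, $\sigma_{(j)}$ for the modes of $\zeta_1$, $\sigma_{1/2}$. Give $\eta_n$ the degree $2n$. Then $L_0=\frac12(v,v)+\frac12\deg$ on $V_v$. The quotient $V/TV$ is a Lie superalgebra with bracket $[a,a']=a_{(0)}a'$. We call it the *algebra of extensions*, for the reason given in (1.5).

**(1.3) Families.** A *family* of class $v$ over a finite complex $B$ is an even class

$$s=v+\sum_{n>0}s_n\in H^*(B)\otimes H,\qquad s_n\in H^{2n}(B)\otimes H.$$

An example is the Chern character of a complex on $B\times A$. Regard $s_n$ as an element of $H^{2n}(B)\otimes H_n$ and put

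$$[s]=e^v\exp\Big(\sum_{n>0} s_n\Big)\in H^*(B)\otimes V_v.$$

Each $h\in H_*(B)$ gives an element $\langle h,[s]\rangle\in V_v$, and such elements span $V_v$. We have $[s+t]=[s][t]$, and $[e^\ell s]=e^{\ell T}[s]$ for $\ell\in H^2(B)$.

For families $s,t$ over $B,B'$ put $K(s,t)=\int_A t^\vee s\in H^{ev}(B\times B')$. If $K=\sum K_i$ with $K_i\in H^{2i}$, put

$$c_z(K)=z^{K_0}\exp\Big(\sum_{i\ge1}(-1)^{i-1}(i-1)!\,K_i\,z^{-i}\Big).$$

For the Chern character of a bundle with Chern roots $r_j$ this is $\prod(z+r_j)$.

**(1.4) Lemma.** *For families $s,t$ of classes $v,w$,*

$$Y([s],z)[t]=\varepsilon(v,w)\,c_z(K(s,t))\;\big(e^{zT}[s]\big)\cdot[t].$$

*Proof.* By Wick's theorem the formula holds with $c_z(K)$ replaced by $z^{(v,w)}$ times the exponential of the sum of single contractions. Differentiating the contractions in (1.2), we find that $s_n$ and $t_m$, for integral $n,m\ge0$ not both zero, contribute $(-1)^{n-1}(n+m-1)!\,(s_n,t_m)z^{-n-m}$. This is their contribution to $\log c_z(K)$.

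For $s_{1/2}=\theta\sigma$ and $t_{1/2}=\theta'\sigma'$ the contraction is $-\theta\theta'\beta(\sigma,\sigma')z^{-1}$, which equals $K_1z^{-1}$. The other odd terms follow by differentiation. ∎

**(1.5) Geometric meaning.** Let $s=\mathrm{ch}\,\mathcal E$ and $t=\mathrm{ch}\,\mathcal F$ for families of sheaves. Then $K(s,t)=\mathrm{ch}\,R\mathrm{Hom}(\mathcal F,\mathcal E)$.

Suppose that $\mathrm{Hom}$ and $\mathrm{Ext}^2$ vanish everywhere, so that $\mathrm{Ext}^1(\mathcal F,\mathcal E)$ is a vector bundle $N$. The bundle of lines $\pi:\mathbf P(N)\to B\times B'$ carries the universal extension of $\mathcal F$ by $\mathcal E(1)$. Its Chern character is $e^\ell s+t$, where $\ell=c_1(\mathcal O(1))$, and $\pi_*f(\ell)=\mathrm{Res}_z\,f(z)/c_z(N)$. By (1.4), the bracket of the two families is, up to sign, the class of the family of all their nontrivial extensions. This is the product proposed in [HM].

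Let $v$ be a primitive Mukai vector with $(v,v)\le0$, and fix a polarization general with respect to $v$ in the sense of [PR]. The moduli space $\mathcal M(v)$ of stable sheaves is smooth and projective of dimension $2-(v,v)$, see [Y]. Its universal sheaf may be twisted, and has a Chern character $s$ defined up to a factor $e^\ell$, see [Ma2]. So there is a canonical map

$$\mathrm{cl}_v:H_*(\mathcal M(v))\to V_v/TV_v,\qquad h\mapsto\langle h,[s]\rangle .$$

It records the integrals of all tautological classes over $h$.

**(1.6) Supercharges.** Choose bases $\sigma_i,\sigma^i$ of $H^-$ dual under $\beta$. For $c\in W$ put

$$q_c=\sum_i(c\sigma^i)_1(\sigma_i)_{1/2},\qquad d_c=(q_c)_{(0)}.$$

By (1.1.1), $d_c$ is the odd derivation of the supercommutative algebra $V$ with

$$d_c\eta_n=(c\eta)_{n+1/2},\qquad d_ce^v=(cv)_{1/2}e^v.$$

Hence $d_c^2=Q(c)T$, and

$$[(1+\theta c)s]=(1+\theta d_c)[s],\qquad\theta\in H^1(B). \tag{1.6.1}$$

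Thus the $d_c$ describe the action of $A\times\hat A$ on sheaves, by translation and tensor product.

For a null vector $u\ne0$ in $\Lambda$, let $D_u\subset V_u/TV_u$ be the span of the elements $d_{c_1}\cdots d_{c_j}e^u$, $j\ge0$.

&nbsp;

## 2. Physical states of the superstring.

**(2.1) Spinors.** Put $\Gamma=\Lambda\oplus U$, where $U$ has a null basis $k,\bar k$ with $(k,\bar k)=1$. Extend $\varepsilon$ to $\Gamma$ by

$$\varepsilon(\lambda+mk+n\bar k,\ \lambda'+m'k+n'\bar k)=(-1)^{nm'}\varepsilon(\lambda,\lambda').$$

We use the Clifford relation $pp'+p'p=(p,p')$. For orthogonal $p,\zeta$, the Clifford element $p\zeta$ acts on vectors by $p\wedge\zeta:\eta\mapsto(\zeta,\eta)p-(p,\eta)\zeta$.

Let $\Sigma$ be a half-spin module of $\mathrm{Spin}(\Gamma_{\mathbf C})$, of dimension 16. Let $\gamma:\mathrm{Sym}^2\Sigma\to\Gamma_{\mathbf C}$ be a nonzero equivariant map. For a null $p\neq0$ the following facts are standard.

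- The space $\Sigma(p)=\{\xi:p\xi=0\}$ has dimension 8.
- On $\Sigma(p)$, the map $\gamma$ is $p$ times a nondegenerate form.
- The form $(\gamma(\cdot,\cdot),p)$ on $\Sigma$ has rank 8.

**(2.2) The superstring algebra.** Let $\mathfrak g=\bigoplus_{p\in\Gamma}\mathfrak g_p$ be the Lie superalgebra of physical states of the chiral superstring with momentum lattice $\Gamma$, constructed in [Sch]. Its even and odd parts are the BRST cohomology of ghost number one in the pictures $-1$ and $-\frac12$. We include in $\mathfrak g$ the sixteen supercharges, which are the odd states of momentum zero. We use the following four properties.

**(S1)** $\mathfrak g_0=\Gamma_{\mathbf C}\oplus\Sigma$. A vector $\zeta\in\Gamma_{\mathbf C}$ acts on $\mathfrak g_p$ by $(\zeta,p)$, and $[\xi,\xi']=\gamma(\xi,\xi')$ on $\Sigma$.

**(S2)** (No-ghost theorem.) If $p\neq0$ and $(p,p)=-2n$, then $\dim\mathfrak g_p=N(n)$. In particular $\mathfrak g_p=0$ for $(p,p)>0$.

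**(S3)** For a null $p\ne0$, the space $\mathfrak g_p$ consists of the even states $\mathbf b(\zeta,p)$, $\zeta\in p^\perp/\mathbf Cp$, and the odd states $\mathbf f(\xi,p)$, $\xi\in\Sigma(p)$. Put also $\mathbf b(\zeta,0)=\zeta$ and $\mathbf f(\xi,0)=\xi$. For orthogonal null $p,p'$, possibly zero, and $\varepsilon=\varepsilon(p,p')$,

$$[\mathbf b(\zeta,p),\mathbf b(\zeta',p')]=\varepsilon\,\mathbf b\big((\zeta,p')\zeta'-(\zeta',p)\zeta+(\zeta,\zeta')p,\ p+p'\big), \tag{2.2.1}$$

$$[\mathbf b(\zeta,p),\mathbf f(\xi,p')]=\varepsilon\,\mathbf f\big((\zeta,p')\xi+p\zeta\xi,\ p+p'\big), \tag{2.2.2}$$

$$[\mathbf f(\xi,p),\mathbf f(\xi',p')]=\varepsilon\,\mathbf f\text{-free term }\mathbf b\big(\gamma(\xi,\xi'),\ p+p'\big)\text{, that is, }\varepsilon\,\mathbf b\big(\gamma(\xi,\xi'),\ p+p'\big). \tag{2.2.3}$$

**(S4)** The space $\mathfrak g_p$ is defined for every $p\in\Gamma_{\mathbf C}$ of even integral norm. The bracket, without its factor $\varepsilon(p,p')$, is defined whenever $(p,p')\in\mathbf Z$. These data and the maps $\mathbf b,\mathbf f$ are $\mathrm{Spin}(\Gamma_{\mathbf C})$-equivariant.

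**(2.3) Comments on (S1–4).** In [Sch] the lattice is Lorentzian, while $\Gamma$ has signature $(5,5)$. The BRST operator, picture changing and the bracket are given by vertex operator formulas over $\mathbf C$. These formulas, and the identities between them, do not involve the signature. They are visibly equivariant, which is (S4).

The remaining input of the construction concerns the BRST complex at a single momentum: the no-ghost theorem and the bijectivity of picture changing. By Witt's theorem, the complex at $p\ne0$ depends only on $(p,p)$, and every even norm occurs in $II_{9,1}$. So these results hold for $\Gamma$ as well.

The formulas in (S3) are the usual massless couplings [FMS]. The bracket with $\mathbf b(\zeta,p)$ is the residue of the picture zero field $(\zeta_1+\psi_p\psi_\zeta)e^p$. When $(p,p')=0$, the first summand contributes the scalar $(\zeta,p')$, and the second contributes the rotation $p\wedge\zeta$. This gives (2.2.1) and (2.2.2). Formula (2.2.3) is the leading term in the product of two spin fields.

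**(2.4) Proposition.** *Let $l\in\Gamma$ be null, let $(p,l)=1$, and let $p_0$ be the null vector in $p+\mathbf Zl$. Then $\bigoplus_n\mathfrak g_{p+nl}$ is an irreducible module over the subalgebra*

$$\mathbf Cl\oplus\Sigma(l)\oplus\bigoplus_{n\ne0}\mathfrak g_{nl}.$$

*It is the Fock space freely generated from $\mathfrak g_{p_0}$ by the operators $\mathfrak g_{-ml}$, $m>0$.*

*Proof.* By (S3) this subalgebra is a Heisenberg superalgebra. It has eight even and eight odd oscillators for each $n\neq0$, and eight odd zero modes. Its centre $l$ acts by $1$.

The space $\mathfrak g_{p_0}$ is killed by $\mathfrak g_{nl}$ for $n>0$, by (S2). It has dimension 16, so it is irreducible over the Clifford algebra of $\Sigma(l)$. It therefore generates an irreducible Fock space with character (0.1). By (S2) this is the whole module. ∎

Put $\mathfrak g_\Lambda=\bigoplus_{v\in\Lambda}\mathfrak g_v$. In the next lemma $u$ runs over the nonzero null vectors of $\Lambda$.

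**(2.5) Lemma.**

*(a) Each $\mathfrak g_u$ is irreducible under $\Sigma$.*

*(b) The subalgebra generated by the $\mathfrak g_u$ contains $\mathfrak g_v$ for every $v\ne0$ in $\Lambda$.*

*(c) An ideal of $\mathfrak g_\Lambda$ which meets some $\mathfrak g_v$, $v\ne0$, nontrivially contains some $\mathfrak g_u$.*

*Proof.* Part (a) holds because $\mathfrak g_u$ is a 16-dimensional module over the Clifford algebra of a form of rank 8.

Write $v=dv'$ with $v'$ primitive and $d>0$. Since $\Lambda\simeq U^4$, there is a null $l\in\Lambda$ with $(l,v')=1$. If $d=1$, then (b) and (c) follow from (2.4).

In general $v-l$ is primitive, because $v'$ and $l$ span a unimodular plane. Choose $\zeta\perp l$ of norm 1. On $\bigoplus_n\mathfrak g_{v+nl}$ the operators $\mathbf b(\zeta,l)$ and $\mathbf b(\zeta,-l)$ have commutator $d$, and the first is locally nilpotent. So the first maps $\mathfrak g_{v-l}$ onto $\mathfrak g_v$, and the second embeds $\mathfrak g_v$ in $\mathfrak g_{v-l}$. This reduces (b) and (c) to the primitive case. ∎

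&nbsp;

## 3. Free field construction of the superstring algebra.

**(3.1) Triality.** By (1.1.1), the group $\mathrm{Spin}(W)$ preserves the forms on $H^\pm$. Its action on $H^+=\Lambda_{\mathbf C}$ identifies it with $\mathrm{Spin}(\Lambda_{\mathbf C})$. Under this identification, $H^-$ and $W$ are the two half-spin modules.

The same two modules occur in $\Sigma=\Sigma(k)\oplus\Sigma(\bar k)$. We choose the chirality of $\Sigma$ so that $\Sigma(k)\simeq H^-$. The invariant form on $H^-$ and the equivariant map $W\otimes H^-\to H^+$ are unique up to scalars. So we may identify $\Sigma(k)=H^-$, and choose an isomorphism $c\mapsto\xi_c$ from $W$ to $\Sigma(\bar k)$, in such a way that

$$\gamma(\sigma,\sigma')=\beta(\sigma,\sigma')k,\qquad \gamma(\xi_c,\sigma)=c\sigma. \tag{3.1.1}$$

Let $\zeta\in\Lambda_{\mathbf C}$. Applying $k\wedge\zeta$ to the second equation gives $\beta(k\zeta\xi_c,\sigma)=(\zeta,c\sigma)$. By (1.1.1),

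$$k\zeta\xi_c=c\zeta\in H^-. \tag{3.1.2}$$

**(3.2) The light-cone module.** Put

$$\mathcal R=\bigoplus_{(p,k)=1}\mathfrak g_p=\bigoplus_{\lambda\in\Lambda}\mathcal R_\lambda,\qquad \mathcal R_\lambda=\bigoplus_n\mathfrak g_{\lambda+\bar k+nk}.$$

The subalgebra of $\mathfrak g$ with momenta in $\Lambda\oplus\mathbf Zk$ acts on $\mathcal R$. Denote this representation by $\rho$. For $\zeta\in H^+$, $\sigma\in H^-$ and a null $u\neq0$ in $\Lambda$, put

$$J_n(\zeta)=\rho\,\mathbf b(\zeta,nk),\qquad S_n(\sigma)=\rho\,\mathbf f(\sigma,nk),\qquad E_u(y)=\sum_n\rho\,\mathbf b(k,u+nk)\,y^{-n}.$$

From (S3), (3.1.1) and (3.1.2) we read off the following supercommutators:

$$[J_m(\zeta),J_n(\zeta')]=m(\zeta,\zeta')\delta_{m,-n},\quad [S_m(\sigma),S_n(\sigma')]=\beta(\sigma,\sigma')\delta_{m,-n},\quad [J_m,S_n]=0, \tag{3.2.1}$$

$$[\rho\xi_c,S_n(\sigma)]=J_n(c\sigma),\qquad[\rho\xi_c,J_n(\zeta)]=-nS_n(c\zeta), \tag{3.2.2}$$

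$$[J_m(\zeta),E_u(y)]=(\zeta,u)\,y^mE_u(y),\qquad[S_m(\sigma),E_u(y)]=0. \tag{3.2.3}$$

By (2.4), $\mathcal R_\lambda$ is an irreducible Fock space for (3.2.1). Its space of vacua is

$$\Omega_\lambda=\mathfrak g_{p_\lambda},\qquad p_\lambda=\lambda+\bar k-\tfrac12(\lambda,\lambda)k .$$

**(3.3) Lemma.** *The Clifford modules $\Omega_\lambda$ can be identified with one another so that the component $\Omega_\lambda\to\Omega_{\lambda+u}$ of $E_u(y)$ is $\varepsilon(u,\lambda)\,y^{(u,\lambda)}$.*

*Proof.* The even part of $\Omega_\lambda$ is

$$p_\lambda^\perp/\mathbf Cp_\lambda\simeq p_\lambda^\perp\cap k^\perp\simeq k^\perp/\mathbf Ck=\Lambda_{\mathbf C}.$$

Only the term $n=-(u,\lambda)$ of $E_u(y)$ maps $\Omega_\lambda$ to $\Omega_{\lambda+u}$. For this $n$, the vector $p=u+nk$ is orthogonal to $p_\lambda$. So (2.2.1) applies, and for $\zeta\in p_\lambda^\perp\cap k^\perp$ it gives

$$[\mathbf b(k,p),\mathbf b(\zeta,p_\lambda)]=\varepsilon(u,\lambda)\,\mathbf b\big(\zeta-(\zeta,p)k,\ p_{\lambda+u}\big).$$

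Thus on even parts this term is $\varepsilon(u,\lambda)$ times the identity of $\Lambda_{\mathbf C}$. By (3.2.3) it commutes with the operators $S_0(\sigma)$.

Null vectors generate $\Lambda$. Hence for each $\lambda$ there is an even isomorphism of Clifford modules $\Omega_\lambda\simeq\Omega_0$ which is the identity on $\Lambda_{\mathbf C}$. An even homomorphism of these modules is determined by its even part, so these isomorphisms have the required property. ∎

It follows that $\mathcal R$ is the tensor product of the lattice vertex algebra of $\Lambda$ and the Ramond module of the fermions. So $\mathcal R$ is a parity-twisted $V$-module, whose oscillators are the $J_n$ and $S_n$.

**(3.4) Zero modes.** We pass to the coordinate $y=e^z$, as in [Zh] and [DZ]. This gives fields $\mathcal Y(a,y)$ on $\mathcal R$, linear in $a\in V$ and involving only integral powers of $y$. If $a$ is primary of weight $\Delta$, then $\mathcal Y(a,y)=y^\Delta Y_{\mathcal R}(a,y)$. Let $o_m(a)$ be the constant term of $y^m\mathcal Y(a,y)$. Then

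$$\mathcal Y(Ta,y)=y\partial_y\mathcal Y(a,y),\qquad [o_m(a),\mathcal Y(a',y)]=y^m\,\mathcal Y\big(\mathrm{Res}_z\,e^{mz}Y(a,z)a',\ y\big). \tag{3.4.1}$$

Since $V$ is simple, $\mathcal Y(a,y)=0$ only for $a=0$. By (3.4.1), $o=o_0$ is a representation of the Lie superalgebra $V/TV$ on $\mathcal R$.

**(3.5) Proposition.** *We have $\rho(\sigma)=o(\sigma_{1/2})$, $\ \rho(\xi_c)=o(q_c)$ and $E_u(y)=\mathcal Y(e^u,y)$.*

*Proof.* The elements $\sigma_{1/2}$, $q_c$ and $e^u$ are primary. The first equality holds by definition.

The operator $o(q_c)=\sum_{n,i}J_{-n}(c\sigma^i)S_n(\sigma_i)$ satisfies (3.2.2). Its difference with $\rho(\xi_c)$ is odd, preserves each $\mathcal R_\lambda$, and supercommutes with all $J_n$ and $S_n$. By irreducibility it vanishes.

The element $e^u$ has weight zero, so $\mathcal Y(e^u,y)$ is the usual lattice vertex operator. It satisfies (3.2.3), and its component $\Omega_\lambda\to\Omega_{\lambda+u}$ is the one found in (3.3). The relations (3.2.3) express all matrix coefficients through these components. Hence it equals $E_u(y)$. ∎

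**(3.6) Lemma.** *The representation $o$ of $V/TV$ is faithful.*

*Proof.* The kernel is $\Lambda$-graded. Let $a\in V_v$ and $o(a)=0$. By (3.4.1), $a_{(0)}a'=0$ for all $a'\in V$.

If $v\ne0$, choose $\zeta$ with $(\zeta,v)=1$. By skew-symmetry, $0=a_{(0)}\zeta_1\equiv-\zeta_{(0)}a=-a$ modulo $TV$.

Let $v=0$. Then $a$ is a differential polynomial in the variables $\zeta_1$ and $\sigma_{1/2}$. By skew-symmetry, $a_{(0)}\sigma_{1/2}$ is, up to sign, a variational derivative of $a$. Likewise $a_{(0)}\zeta_1$ is, up to sign, $T$ applied to a variational derivative. So the odd variational derivatives vanish and the even ones are constant. Euler's identity for homogeneous polynomials now gives $a\equiv t+\zeta_1$ modulo $TV$, for some $t\in\mathbf C$ and $\zeta\in H^+$. This element acts on $\mathcal R_\lambda$ by $t+(\zeta,\lambda)$. Hence $t=0$ and $\zeta=0$. ∎

**(3.7) Theorem.** *There is a unique homomorphism of Lie superalgebras $\varphi:\mathfrak g_\Lambda\to V/TV$ with*

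$$\varphi(\sigma)=\sigma_{1/2},\qquad\varphi(\xi_c)=q_c,\qquad\varphi(\mathbf b(k,u))=e^u .$$

*It is injective and $\Lambda$-graded, and $\varphi(\mathfrak g_u)=D_u$ for null $u\ne0$. For $v\neq0$, the space $L_v=\varphi(\mathfrak g_v)$ is spanned by the iterated brackets of class $v$ of elements of the spaces $D_u$.*

*Proof.* By (2.5)(a),(b) and $[\Sigma,\Sigma]=\Gamma_{\mathbf C}$, the listed elements generate $\mathfrak g_\Lambda$. By (3.5), $\rho(\mathfrak g_\Lambda)\subset o(V/TV)$. By (3.6) we may put $\varphi=o^{-1}\rho$.

The kernel of $\varphi$ is a $\Lambda$-graded ideal. It contains no $\mathfrak g_u$, since $e^u\notin TV$. So it lies in $\mathfrak g_0$, by (2.5)(c). The space $\Gamma_{\mathbf C}$ acts faithfully on $\mathcal R$, and $[\xi,\Sigma]\ne0$ for every nonzero $\xi\in\Sigma$. Hence the kernel is zero.

The operators $\sigma_{(0)}$ kill $e^u$, and $[\Sigma,\Sigma]$ acts on $\mathfrak g_u$ by scalars. Thus (2.5)(a) gives $\varphi(\mathfrak g_u)=D_u$. The last assertion is (2.5)(b). ∎

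&nbsp;

## 4. Homology of moduli spaces.

**(4.1) Theorem.** *Let $v$ be a primitive Mukai vector with $(v,v)\le0$, and let the polarization be general with respect to $v$. Then $\mathrm{cl}_v$ is an isomorphism of $H_*(\mathcal M(v))$ onto $L_v$.*

Together with (3.7), this is Theorem 0.2. The proof takes up the rest of the section.

**(4.2) Null vectors.** Let $(v,v)=0$. Then $\mathcal M(v)$ is an abelian surface on which $A\times\hat A$ acts transitively, see [Mu1] and [Y]. So an orbit map $A\times\hat A\to\mathcal M(v)$ is surjective on homology.

Up to a factor $e^\ell$, the pulled back family has Chern character $\prod_{i=1}^8(1+\theta_ic_i)\,v$. Here the $c_i$ form a basis of $W$, and the $\theta_i$ form a basis of $H^1(A\times\hat A)$. The $d_c$ anticommute modulo $T$. By (1.6.1), the image of $\mathrm{cl}_v$ is therefore $D_v=L_v$. Both $H_*(\mathcal M(v))$ and $L_v$ have dimension 16, which proves (4.1) in this case.

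**(4.3) Hecke correspondences.** Let $\omega\in H^4(A,\mathbf Z)$ be the class of a point, and put $v_n=1-n\omega$. Then $\mathcal M_n=\mathcal M(v_n)=\hat A\times A^{[n]}$. Its universal sheaf $\mathcal I_n$ is the Poincaré bundle tensored with the universal ideal. Put

$$\Pi=\bigoplus_{n\ge0}\big\langle H_*(\mathcal M_n),[\mathrm{ch}\,\mathcal I_n]\big\rangle\subset V .$$

Let $\delta\in H^4(A\times A)$ be the class of the diagonal. It equals the Chern character of the structure sheaf of the diagonal. Regard $-m\delta$ as a family over $A$, and put

$$X_m=[-m\delta]=X_1^m,\qquad x_m(h)=\langle h,X_m\rangle,\quad h\in H_*(A).$$

We have $\delta=\prod_{i=1}^4(1+\theta_ic_i)\,\omega$, where now the $c_i$ form a basis of $H_1(A)$. Also $H^1(A)$ kills $\omega$. By (1.6.1), the elements $x_m(h)$ span $D_{-m\omega}$ modulo $TV$.

**(4.3.1) Lemma.** *The operators $x_1(h)_{(j)}$, $j\ge0$, preserve $\Pi$.*

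*Proof.* Let $Z\to A\times\mathcal M_n$ be the scheme of rank one quotients of the fibres of $\mathcal I_n$. Let $\mathcal L$ be the universal quotient, and $\ell=c_1(\mathcal L)$. The kernel of the corresponding surjection onto a skyscraper sheaf defines a map $Z\to\mathcal M_{n+1}$. Under this map $\mathrm{ch}\,\mathcal I_{n+1}$ pulls back to $\mathrm{ch}\,\mathcal I_n-e^\ell\delta$.

Choose a resolution $0\to\mathcal W_1\to\mathcal W_0\to\mathcal I_n\to0$ by vector bundles. Then $Z$ is the zero scheme of a section of $\mathcal W_1^\vee\otimes\mathcal L$ on the projective bundle of quotients of $\mathcal W_0$. So each $h''\in H_*(A\times\mathcal M_n)$ has a refined pullback $\tilde h\in H_*(Z)$. For a power series $f$ with coefficients in $H^*(A\times\mathcal M_n)$, it satisfies

$$\langle\tilde h,f(\ell)\rangle=\Big\langle h'',\ \mathrm{Res}_z\,f(z)\frac{c_z(\mathcal W_1^\vee)}{c_z(\mathcal W_0^\vee)}\Big\rangle .$$

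The fraction is $c_z(K)$ for $K=K(-\delta,\mathrm{ch}\,\mathcal I_n)=-(\mathrm{ch}\,\mathcal I_n)^\vee$.

Take $h''=h\times h'$ and $f(z)=z^j\,(e^{zT}X_1)\cdot[\mathrm{ch}\,\mathcal I_n]$. By (1.4), the right hand side is

$$\pm\,x_1(h)_{(j)}\langle h',[\mathrm{ch}\,\mathcal I_n]\rangle .$$

The left hand side is $\langle\tilde h,\ell^j[\mathrm{ch}\,\mathcal I_{n+1}]\rangle$. It lies in $\Pi$, by pushing $\tilde h\cap\ell^j$ forward to $\mathcal M_{n+1}$. ∎

**(4.4) Lemma.** *The operators $x_m(h)_{(0)}$, $m\ge1$, preserve $\Pi$.*

*Proof.* Place the families $-\delta$ and $-m\delta$ over two copies of $A$. Their class $K$ is $m\delta\in H^4(A\times A)$. The Euler characteristic of $A$ is zero, so $\delta^2=0$ and $c_z(K)=1-m\delta z^{-2}$.

After multiplication by $\delta$ we may identify the two copies of $A$. There we have

$$(e^{zT}X_1)\cdot X_m=X_{m+1}+\frac{z}{m+1}\,TX_{m+1}+O(z^2).$$

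So (1.4) gives

$$(X_1)_{(1)}X_m=-m\,\delta\,X_{m+1},\qquad (X_1)_{(0)}X_m=-\frac m{m+1}\,\delta\,TX_{m+1}.$$

Now use the identities $[a_{(1)},a'_{(0)}]=(a_{(0)}a')_{(1)}+(a_{(1)}a')_{(0)}$ and $(Ta)_{(1)}=-a_{(0)}$, and pair with $[A]\times h$. We obtain

$$\big[x_1([A])_{(1)},\ x_m(h)_{(0)}\big]=-\frac{m^2}{m+1}\,x_{m+1}(h)_{(0)}. \tag{4.4.1}$$

The lemma follows from (4.3.1) by induction on $m$. ∎

**(4.5) Rank one.** Apply (2.4) with $l=\omega$ and $p_0=v_0$. Together with (3.7), it shows that $L_{v_n}$ is spanned by elements obtained from $L_{v_0}$ by bracketing with the spaces $D_{-m\omega}$, $m>0$. By (4.2), the space $L_{v_0}$ is the image of $\mathrm{cl}_{v_0}$. By (4.4), the image of $\mathrm{cl}_{v_n}$ therefore contains $L_{v_n}$.

Göttsche's formula [Gö] gives $\dim H_*(\mathcal M_n)=N(n)$. By (S2) and (3.7), also $\dim L_{v_n}=N(n)$. Hence $\mathrm{cl}_{v_n}$ is an isomorphism onto $L_{v_n}$.

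**(4.6) The general case.** Let $(v,v)=-2n<0$. We use a theorem of Yoshioka [Y], in the form given in [PR, Theorem 1.7 and Remark 1.9]. It says that $\mathcal M(v)$ is joined to $\mathcal M_n$ by a finite chain of steps of two kinds:

(a) deformations of the moduli space induced by deformations of the surface, the Mukai vector and the polarization;

(b) isomorphisms of moduli spaces induced by tensoring with a line bundle or by the Fourier–Mukai transform with Poincaré kernel. We also allow composition with a shift or the derived dual.

We show that each step preserves the assertion of (4.1). Leave duality aside for the moment. A step from $A$ to $A'$ then induces an even isomorphism $g:H^*(A)\to H^*(A')$. It carries $\Lambda$ to $\Lambda'$, preserves the pairing $K$ of families, and conjugates $W$ onto $W'$, see [Mu2] and [GLO]. It also carries a universal Chern character to a universal Chern character. This is clear for (a), and is [Ma2, Lemma 7.1] for (b).

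The induced map $g:V\to V'$ satisfies $g[s]=[gs]$, and so it intertwines the maps $\mathrm{cl}$. By (1.4) it preserves brackets, up to signs depending only on the classes in $\Lambda$. By (1.6) it carries $D_u$ to $D'_{gu}$. The last assertion of (3.7) now gives $g(L_v)=L'_{gv}$.

Duality acts on $V$ by the map $[s]\mapsto[s^\vee]$. This map anticommutes with $T$ and replaces $z$ by $-z$ in (1.4), up to sign. It carries $D_u$ to $D_{u^\vee}$. So the same argument applies, and Theorem 4.1 is proved. ∎

&nbsp;

## 5. Lefschetz operators and double loop algebras.

**(5.1) Corollary.** *Let $v$, $w$ and $v+w$ be primitive Mukai vectors. Choose a general polarization for each, independently. There is a unique bilinear map*

$$H_*(\mathcal M(v))\otimes H_*(\mathcal M(w))\to H_*(\mathcal M(v+w))$$

*such that, for the universal Chern characters $s$ and $t$,*

$$\mathrm{cl}_{v+w}[h,h']=\varepsilon(v,w)\,\mathrm{Res}_z\,\big\langle h\times h',\ c_z(K(s,t))\,(e^{zT}[s])\cdot[t]\big\rangle .$$

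*This map is the bracket of superstring states. If $(v+w,v+w)>0$, the residue vanishes modulo $TV$.*

*Proof.* Combine (1.4), (3.7), (4.1) and (S2). ∎

In the situation of (1.5), the extensions may all be unstable. Nevertheless, there is exactly one homology class on the moduli space of stable sheaves with the same tautological integrals.

The injectivity of $\mathrm{cl}_v$ recovers Markman's theorem [Ma1] that tautological classes generate $H^*(\mathcal M(v))$. Theorem 4.1 also determines all the relations among them. A tautological class vanishes if and only if it annihilates $\varphi(\mathfrak g_v)$.

**(5.2) Lorentz transformations.** Let $v$ be as in (4.1), with $(v,v)<0$. Its orthogonal complement $v^\perp$ in $\Gamma_{\mathbf C}$ has dimension 9. By (S4), the Lie algebra $\mathfrak{so}(v^\perp)$ acts on $\mathfrak g_v=H_*(\mathcal M(v))$. For $\zeta\in\Lambda_{\mathbf C}$ orthogonal to $v$, the class $\mu(\zeta)=(\zeta,s_1)\in H^2(\mathcal M(v))$ does not depend on the choice of $s$.

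**(5.2.1) Theorem.** *The element $k\wedge\bar k$ acts on $H_j(\mathcal M(v))$ by $\frac12(\dim_{\mathbf C}\mathcal M(v)-j)$. The element $k\wedge\zeta$ acts by cap product with $\mu(\zeta)$.*

*Proof.* The element $k\wedge\bar k$ kills $\Lambda$, so it defines a derivation of $\mathfrak g_\Lambda$. Its eigenvalues on $\mathbf b(k,u)$, $\sigma$ and $\xi_c$ are $1$, $\frac12$ and $-\frac12$. The derivation $1-L_0$ of $V/TV$ has the same eigenvalues on $e^u$, $\sigma_{1/2}$ and $q_c$. So $\varphi$ intertwines the two derivations, which proves the first assertion.

Let $\zeta\in\Lambda$ and $\tau=\exp(k\wedge\zeta)$. Then $\tau$ preserves $\Lambda\oplus\mathbf Zk$ and the restriction of $\varepsilon$ to it. So $\rho\tau$ is a representation of $\mathfrak g_\Lambda$ on $\mathcal R$.

For $a\in V_w$, put $o^\zeta(a)=o_{(w,\zeta)}(e^{\zeta_{(1)}}a)$. We have

$$e^{\zeta_{(1)}}Y(a,z)e^{-\zeta_{(1)}}=e^{(w,\zeta)z}\,Y(e^{\zeta_{(1)}}a,z).$$

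By (3.4.1), it follows that $o^\zeta$ is a representation of $V/TV$. On generators, using (3.1.2),

$$\tau\mathbf b(k,u)=\mathbf b(k,u+(u,\zeta)k),\qquad\tau\sigma=\sigma,\qquad\tau\xi_c=\xi_c+c\zeta .$$

On the other side, $e^{\zeta_{(1)}}$ fixes $e^u$ and $\sigma_{1/2}$, and sends $q_c$ to $q_c+(c\zeta)_{1/2}$. By (3.5) we conclude that $\rho\tau=o^\zeta\varphi$.

If $(\zeta,v)=0$, this equality and (3.6) give $\varphi\tau=e^{\zeta_{(1)}}\varphi$ on $\mathfrak g_v$. Take logarithms and extend linearly in $\zeta$. Since $\zeta_{(1)}[s]=\mu(\zeta)[s]$, the second assertion follows. ∎

If $(\zeta,\zeta)\ne0$, then $k\wedge\zeta$, $k\wedge\bar k$ and $\bar k\wedge\zeta$ span a copy of $\mathfrak{sl}_2$. These copies generate $\mathfrak{so}(v^\perp)$. Thus the Lie algebra which Looijenga–Lunts [LL] and Verbitsky [Ve] attach to the classes $\mu(\zeta)$ is the Lorentz stabilizer of the momentum $v$.

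**(5.3) Elliptic surfaces.** Suppose that $A$ is fibred in elliptic curves, with fibre class $C$. The lattice $\Xi=\mathbf ZC\oplus\mathbf Z\omega$ consists of the classes of complexes supported on fibres, and it is isotropic. So the subalgebra $\mathfrak g_\Xi=\bigoplus_{u\in\Xi}\mathfrak g_u$ is completely described by (2.2.1–3).

Let $\mathcal O=\mathbf C[\Xi]$ be the ring of Laurent polynomials in two variables. Filter the even part of $\mathfrak g_\Xi$ by the position of $\zeta$ in $\Xi_{\mathbf C}\subset\Xi_{\mathbf C}^\perp\subset\Gamma_{\mathbf C}$. By (2.2.1), the successive quotients are:

- the space $\Omega^1_{\mathcal O}/d\mathcal O$;
- the currents $\mathbf C^6\otimes\mathcal O$, extended by $\Omega^1_{\mathcal O}/d\mathcal O$ through the toroidal cocycle;
- the divergence-free vector fields on $\mathrm{Spec}\,\mathcal O$.

**(5.3.1) Corollary.** *Let $v$ be a Mukai vector whose rank is positive and prime to its degree on a fibre. Then the double loop superalgebra $\mathfrak g_\Xi$ acts on $\bigoplus_{u\in\Xi}H_*(\mathcal M(v+u))$ by the extension brackets (1.4).*

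*Proof.* The pairings of $v+u$ with $\omega$ and $C$ do not depend on $u$, and they are coprime. So every $v+u$ is primitive. By (4.1) the direct sum is $\bigoplus_{u\in\Xi}\mathfrak g_{v+u}$, which is a $\mathfrak g_\Xi$-module. ∎

The double loop algebras of all the elliptic fibrations of $A$ thus lie in the single algebra $\mathfrak g_\Lambda$.

&nbsp;
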